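\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sU}{\mathscr U}
\newcommand{\sG}{\mathscr G}
\newcommand{\bG}{\mathbf G}
\newcommand{\bA}{\mathbf A}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\T}{\mathbb T}
\newcommand{\bten}{\mathbin{\bar\otimes}}
\newcommand{\car}{\curvearrowright}
\newcommand{\eps}{\varepsilon}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
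\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Superrigidity for coinduced groups via heights]{A short proof of $W^*$-superrigidity for left-right wreath products and coinduced groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Chifan, Diaz-Arias and Drimbe on the group von Neumann algebra decompositions of left-right wreath products and coinduced groups. The new ingredient is an elementary criterion: a weakly mixing group of unitaries in $\cL(H)$ whose heights are bounded below is unitarily conjugate into $\T H$. The proof also allows the acting group to have torsion and removes the bi-exactness assumption on the base.
\end{abstract}

\maketitle

\section{Introduction}

The left regular representation of a countable group $G$ generates a tracial von Neumann algebra $\cL(G)$, and one would like to know when $\cL(G)$ determines $G$. By Connes' theorem \cite{Co76}, all infinite amenable icc groups give the same II$_1$ factor. The first icc groups determined by their factors were found by Ioana, Popa and Vaes \cite{IPV10}, using Popa's deformation/rigidity theory. They are generalized wreath products with finite abelian base. Berbec and Vaes \cite{BV12} added the left-right wreath products $\mathbb Z/2\mathbb Z\wr_\Gamma(\Gamma\times\Gamma)$ for many groups $\Gamma$, and Donvil and Vaes \cite{DV24,DV25} later treated amenable bases, cocycle twists and quantum groups. Chifan, Diaz-Arias and Drimbe \cite{CD-AD21} showed that when $\Gamma$ has property (T) the base can be arbitrary, and that certain coinduced groups can be handled as well. This paper gives a simpler proof of their two main $W^*$-rigidity theorems.

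We first fix some terminology. Let $(u_g)_{g\in G}$ and $(v_h)_{h\in H}$ be the canonical unitaries of $\cL(G)$ and $\cL(H)$. A character $\eta:G\to\T$ and an isomorphism $\delta:G\to H$ define a $*$-isomorphism $\Psi_{\eta,\delta}:u_g\mapsto\eta(g)v_{\delta(g)}$. The group $G$ is \emph{$W^*$-superrigid} if every $*$-isomorphism $\cL(G)\to\cL(H)$ has the form $\ad(w)\circ\Psi_{\eta,\delta}$. It is \emph{abstractly $W^*$-superrigid} if $\cL(G)\cong\cL(H)$ implies $G\cong H$. For a generalized wreath product $A_0\wr_I\Lambda$ and a trace preserving $\phi\in{\rm Aut}(\cL(A_0))$, we write $\Phi_\phi$ for the automorphism of $\cL(A_0\wr_I\Lambda)$ which is $\phi^{\otimes I}$ on $\cL(A_0)^{\bten I}$ and the identity on $\cL(\Lambda)$.

\begin{main}\label{A}
Let $\Gamma$ be an infinite icc, weakly amenable, bi-exact group with property (T). Let $A_0$ be a non-trivial abstractly $W^*$-superrigid group and put $G=A_0\wr_\Gamma(\Gamma\times\Gamma)$. Let $H$ be a countable group and $\Theta:\cL(G)\to\cL(H)$ a $*$-isomorphism.

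Then $\Theta=\ad(w)\circ\Phi_\phi\circ\Psi_{\eta,\delta}$ for an isomorphism $\delta:G\to H$, a character $\eta$ of $G$, a trace preserving $\phi\in{\rm Aut}(\cL(\delta(A_0)))$ and a unitary $w\in\cL(H)$.

In particular, $G$ is abstractly $W^*$-superrigid. It is $W^*$-superrigid if and only if $|A_0|\leq3$.
\end{main}

For torsion free $\Gamma$ this is the first main theorem of \cite{CD-AD21}, where the base is likewise understood to be non-trivial. The statement there says that $G$ is not $W^*$-superrigid. The bases $\mathbb Z/2\mathbb Z$ and $\mathbb Z/3\mathbb Z$ must be excluded from that assertion, as \cite[Theorem B]{BV12} already shows, and Theorem \ref{A} says that these are the only exceptions.

Theorem \ref{A} follows from a result on coinduced groups.

\begin{definition}\label{def:coind}
Let $\Lambda_0<\Lambda$ be countable groups and let $\Lambda_0\car A_0$ be an action by automorphisms. Put $I=\Lambda/\Lambda_0$, with base point $0$. The \emph{coinduced group} is $G=A\rtimes\Lambda$, where $A=\bigoplus_{i\in I}A_i$, $gA_ig^{-1}=A_{gi}$ for $g\in\Lambda$, and $\Lambda_0$ acts on the summand $A_0$ in the given way. A fixed section $I\to\Lambda$ with $0\mapsto1$ identifies each $A_i$ with $A_0$ by conjugation. If $\Lambda_0\car A_0$ is trivial, then $G=A_0\wr_I\Lambda$.
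\end{definition}

\begin{main}\label{B}
Let $\Gamma$ be as in Theorem \ref{A}, let $\Lambda=\Gamma\times\Gamma$, and let $\Lambda_0<\Lambda$ be the diagonal. Let $G=A\rtimes\Lambda$ be coinduced from an action of $\Lambda_0$ on a countable group $A_0\neq1$. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item the action $\Lambda_0\car A_0$ is trivial;
\item $A_0$ has a $\Lambda_0$-invariant property (T) subgroup $K_0$ whose virtual centralizer in $A_0$ is trivial.
\end{enumerate}
Let $H$ be a countable group and $\Theta:\cL(G)\to\cL(H)$ a $*$-isomorphism.

Then there are an injective homomorphism $\delta:\Lambda\to H$ and a subgroup $\Sigma_0<H$, normalized by $\delta(\Lambda_0)$, such that $H=(\bigoplus_I\Sigma_0)\rtimes\delta(\Lambda)$ is coinduced from $\delta(\Lambda_0)\car\Sigma_0$. Moreover, there are a trace preserving $\Lambda_0$-equivariant $*$-isomorphism $\theta:\cL(A_0)\to\cL(\Sigma_0)$, a character $\eta$ of $\Lambda$ and a unitary $w\in\cL(H)$ such that
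\[
\Theta(xu_g)=\eta(g)\,w\,\theta^{\otimes I}(x)\,v_{\delta(g)}\,w^*\qquad\text{for all }x\in\cL(A),\ g\in\Lambda.
\]
\end{main}

This contains the second main theorem of \cite{CD-AD21} and also its Theorem 7.4. Those results assume in addition that $\Gamma$ is torsion free and, in case (b), that $A_0$ is torsion free and bi-exact.

The heart of the matter is to conjugate $\Theta(\Lambda)$ into $\T H$. The standard tool for this is the \emph{height} $\hgt_H(x)=\max_{h\in H}|\tau(xv_h^*)|$, introduced in \cite{Io10,IPV10}. By \cite[Theorem 3.1]{IPV10}, a second icc group basis of $\cL(H)$ with heights bounded below is conjugate into $\T H$. Krogager and Vaes \cite[Theorem 4.1]{KV15} extended this to weakly mixing groups of unitaries, also in corners, provided that they intertwine into no $\cL(C_H(h))$ with $h\neq1$. Both proofs use the vanishing of symmetric dual $2$-cocycles \cite[Theorem 3.3]{IPV10}.

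Neither criterion applies directly here, since $\Lambda$ does not generate the factor and nothing is known about centralizers in $H$. The proof in \cite{CD-AD21} therefore first constructs a subgroup of $H$ whose algebra is conjugate to $\Theta(\cL(\Lambda))$, and then splits that subgroup as a product. This takes Ioana's ultrapower technique \cite{Io11}, the augmentation and conjugacy results of \cite{CD-AD20}, and the product rigidity theorem of \cite{CdSS15}. We avoid all of these steps by showing that the condition on centralizers is not needed.

\begin{main}\label{C}
Let $H$ be a countable group and $\sG<\sU(\cL(H))$ a subgroup. Assume that
\begin{enumerate}[\rm(1)]
\item there are $w_n\in\sG$ with $\tau(w_nxw_n^*y)\to\tau(x)\tau(y)$ for all $x,y\in\cL(H)$;
\item $\inf_{x\in\sG}\hgt_H(x)>0$.
\end{enumerate}
Then $\xi^*\sG\xi\subset\T H$ for some unitary $\xi\in\cL(H)$.
\end{main}

The proof of Theorem \ref{C} uses no cocycles, only elementary Hilbert space estimates. As far as we know, both the statement and the method are new. A second simplification occurs in case (b), where a short argument with virtual centralizers replaces the tensor splitting, solidity and weak compactness arguments of \cite{CD-AD21}.

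The other ideas are borrowed. The comultiplication method comes from \cite{PV09,Io10,IPV10}. The use of \cite{PV12} to locate $\cL(A)$ is due to \cite{BV12}, and for arbitrary bases to \cite{CD-AD21}. The location of $\cL(\Lambda)$ is Popa's malleability argument \cite{Po03}, run with Ioana's deformation \cite{Io06}. The height estimate adapts \cite[Theorem 4.1]{Io10} and \cite[Lemma 5.10]{KV15}, as does the one in \cite{CD-AD21}. We prove all these steps in full. Apart from standard facts, we quote only Popa's intertwining criterion (Theorem \ref{popa}) and the Popa--Vaes dichotomy (Theorem \ref{PV}), both of which are also used in \cite{CD-AD21}.

\section{Preliminaries}

\subsection{Terminology}
Let $D$ be a countable group and $x\in\cL(D)$. We write $\hat x(d)=\tau(xu_d^*)$, and $\|x\|_\infty$ for the operator norm. For $S\subset D$, we denote by $P_S$ the projection onto $\ell^2(S)$. If $S$ is a subgroup, its \emph{virtual centralizer} $vC_D(S)$ consists of the elements with finite orbit under conjugation by $S$.

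We often use Neumann's lemma: if a group acts with infinite orbits, then any finite set can be moved off any other finite set. One consequence is that
\begin{equation}\label{vc}
\ell^2(vC_D(S))\text{ is the closed span of the finite dimensional $\ad(S)$-invariant subspaces of }\ell^2(D).
\end{equation}

\subsection{Coinduced groups}\label{sub:coind}
In Sections \ref{sec:comult} and \ref{sec:super}, the groups $\Gamma,\Lambda,\Lambda_0$ are as in Theorem \ref{B}, and $G=A\rtimes\Lambda$ is coinduced from an arbitrary action on $A_0\neq1$. We put $\Gamma_1=\Gamma\times1$, $\Gamma_2=1\times\Gamma$, and $A_S=\bigoplus_{i\in S}A_i$ for $S\subset I$.

The action $\Lambda\car I$ is the left-right action on $\Gamma$. So $\Gamma_1$ and $\Gamma_2$ act freely, and $\Lambda_0$ has infinite orbits on $I\setminus\{0\}$ because $\Gamma$ is icc. Looking first at the image of an element of $G$ in $\Lambda$, and then at its support in $I$, we get
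\begin{equation}\label{icc}
vC_G(\Lambda)=1\qquad\text{and}\qquad vC_G(\Lambda_0)\subset A_0 .
\end{equation}
In particular $\cL(G)$ is a factor. Hence, if $\cL(G)\cong\cL(H)$, then $H$ is icc and the isomorphism preserves the trace.

\subsection{Intertwining}
Let $L<D$ be countable groups. A bounded sequence $x_n\in\cL(D)$ \emph{escapes} $L$ if $\|P_{sLt}x_n\|_2\to0$ for all $s,t\in D$. A bounded set $\cX\subset\cL(D)$ is \emph{tight over} $L$ if for every $\eps>0$ there is a finite $F\subset D$ with $\|x-P_{FLF}x\|_2\leq\eps$ for all $x\in\cX$. By Kaplansky's density theorem, both properties survive left and right multiplication by fixed elements of $\cL(D)$. A tight sequence which escapes tends to $0$ in $\|\cdot\|_2$.

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.3]{Po03}}]\label{popa}
Let $p\in\cL(D)$ be a non-zero projection, $\cU<\sU(p\cL(D)p)$ a subgroup, and $\cP$ the von Neumann algebra it generates. The following are equivalent, and we then write $\cP\prec\cL(L)$.
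\begin{enumerate}[\rm(1)]
\item There are a projection $q\in M_n\otimes\cL(L)$, a unital normal $*$-homomorphism $\psi:\cP\to q(M_n\otimes\cL(L))q$ and a non-zero partial isometry $V\in p(M_{1,n}\otimes\cL(D))q$ with $xV=V\psi(x)$ for all $x\in\cP$.
\item No sequence in $\cU$ escapes $L$.
\end{enumerate}
If these conditions fail for each of countably many subgroups, then one sequence in $\cU$ escapes all of them {\rm\cite[Remark 2.2]{IPV10}}.
\end{theorem}

The next lemma collects standard facts, cf.\ \cite[Section 2]{Va10} and \cite[Section 2.1]{BV12}.

\begin{lemma}\label{tight}
\begin{enumerate}[\rm(1)]
\item A set which is tight over two normal subgroups is tight over their intersection.
\item Let $N\subset L$ with $N\lhd D$. If $\cX$ is tight over $N$ and $\cY$ is tight over $L$, then $\cX\cY$ is tight over $L$.
\item For a subgroup $\cU<\sU(\cL(D))$, there is a projection $z=z_L(\cU)$ such that $\cU a$ is tight over $L$ exactly when $a\in z\cL(D)$. It commutes with every unitary that normalizes $\cU$. A non-zero projection $p\in\cU'\cap\cL(D)$ satisfies $\cU''p\prec\cL(L)$ if and only if $pz\neq0$.
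\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-empty intersection of a coset of $N_1$ and a coset of $N_2$ is a coset of $N_1\cap N_2$.

(2) First approximate $x\in\cX$ by $P_{FN}x$, whose operator norm is at most $|F|\,\|x\|_\infty$. Then approximate $y\in\cY$ by $P_{F'LF'}y$. The product is supported in $FF'LF'$.

(3) The elements $a$ with $\cU a$ tight form a $\|\cdot\|_2$-closed right ideal, which therefore equals $z\cL(D)$ for a projection $z$. If $u$ normalizes $\cU$, then $\cU ua=u\,\cU a$, so the ideal is invariant under $u$ and $u^*$. Thus $z$ commutes with $u$. If $pz\neq0$, then $\cU pz$ is tight and its elements have the same non-zero $2$-norm, so no sequence in $\cU p$ escapes $L$. Conversely, if $V$ and $\psi$ are as in Theorem \ref{popa}, then $\cU VV^*=V\psi(\cU p)V^*$ is tight. So $0\neq VV^*\leq pz$.
\end{proof}

\subsection{Relative amenability}\label{sub:amen}
Let $\cQ\subset\cM$ be tracial von Neumann algebras. A subalgebra $\cP\subset p\cM p$ is \emph{amenable relative to} $\cQ$ if $p\langle\cM,e_\cQ\rangle p$ carries a $\cP$-central positive functional extending $\tau$ \cite{OP07}. We need two standard remarks.

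First, by the Cauchy--Schwarz inequality, the elements of $p\cM p$ that centralize a positive functional extending $\tau$ form a von Neumann algebra. Taking weak$^*$ limits of functionals, we see that relative amenability passes to increasing unions.

Second, suppose that $\cP$ is generated by a homomorphic image of a property (T) group and is amenable relative to $\cQ$. Then $pL^2(\langle\cM,e_\cQ\rangle)p$ has almost central unit vectors \cite[Theorem 2.1]{OP07}, and hence a non-zero central vector. This means that $\cP\prec\cQ$ \cite[Theorem 2.1]{Po03}.

\begin{theorem}[{\cite[Theorem 1.4]{PV12}}]\label{PV}
Let $\Gamma$ be weakly amenable and bi-exact, and let $\cM=\cQ\rtimes\Gamma$ be a tracial crossed product.
\begin{enumerate}[\rm(1)]
\item If $\cP\subset p\cM p$ is amenable relative to $\cQ$, then either $\cP\prec\cQ$, or the normalizer of $\cP$ in $p\cM p$ generates an algebra amenable relative to $\cQ$.
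\item If $\cP_1,\cP_2\subset p\cM p$ commute, then either $\cP_1\prec\cQ$, or $\cP_2$ is amenable relative to $\cQ$.
\end{enumerate}
\end{theorem}

Part (2) is \cite[Lemma 5.2]{KV15}. It follows by applying (1) to a suitable abelian subalgebra of $\cP_1$.

\section{Groups of unitaries with positive height}

The idea behind Theorem \ref{C} is that multiplying by a far-out $w_n$ breaks a vector into pieces which are translated far apart. If every piece were shorter than the vector by a fixed factor, iteration would produce elements of $\sG$ of arbitrarily small height. So some piece keeps its full length, and this already yields the conjugating unitary.

\begin{proof}[Proof of Theorem \ref{C}]
Put $\cM=\cL(H)$, $\hgt=\hgt_H$ and $\kappa=\inf_{x\in\sG}\hgt(x)>0$. Fix a free ultrafilter $\omega$, and let $E:\cM^\omega\to\cM$ be the trace preserving conditional expectation. The elements $k=(k_n)$ of the ultrapower group $H^\omega\supset H$ give an orthonormal family of unitaries $v_k=(v_{k_n})\in\cM^\omega$. For $x=(x_n)\in\cM^\omega$ we have
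\begin{equation}\label{htlim}
\lim_{n\to\omega}\hgt(x_n)=\sup_{k\in H^\omega}|\tau(xv_k^*)|.
\end{equation}
By assumption (1), the unitary $w=(w_n)\in\cM^\omega$ satisfies
\begin{equation}\label{wm}
E(wxw^*)=E(w^*xw)=\tau(x)1\qquad\text{for all }x\in\cM.
\end{equation}
For $k\in H^\omega$, define a contraction $T_k$ on $L^2(\cM)$ by $T_k\xi=E(w\xi v_k^*)$. Its adjoint is given by $T_k^*\zeta=E(w^*\zeta v_k)$. Note that $T_{akb}\xi=T_k(\xi v_b^*)v_a^*$ for $a,b\in H$, so $\|T_k\|$ depends only on the double coset $HkH$.

\smallskip
\noindent\textbf{Claim 1.} Each $T_k$ is Hilbert--Schmidt, and $\|T_k\xi\|_\infty,\|T_k^*\xi\|_\infty\leq\|\xi\|_2$ for all $\xi\in L^2(\cM)$. The supremum $c=\sup_k\|T_k\|$ is attained.

\smallskip
By \eqref{wm}, the unitaries $v_a^*wv_b$ with $a,b\in H$ are orthonormal. Bessel's inequality gives
\[
\sum_{a,b\in H}|\langle T_kv_b,v_a\rangle|^2=\sum_{a,b\in H}|\langle v_a^*wv_b,v_k\rangle|^2\leq1 .
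\]
For $\xi\in\cM$, the inequality $E(y)E(y)^*\leq E(yy^*)$ gives
\[
(T_k\xi)(T_k\xi)^*\leq E(w\xi\xi^*w^*)=\|\xi\|_2^2\,1 .
\]
This bound extends to $L^2(\cM)$ by continuity, and the same argument applies to $T_k^*$.

Let $m_k$ be the norm of the projection of $w$ onto $\ell^2(HkH)$, the closure of $\cM v_k\cM$. For $\xi,\zeta\in\cM$ we have
\[
|\langle T_k\xi,\zeta\rangle|=|\langle w,\zeta v_k\xi^*\rangle|\leq m_k\|\zeta\|_2\|\xi\|_\infty .
\]
Hence $\|T_kT_k^*\zeta\|_2\leq m_k\|T_k^*\zeta\|_\infty\leq m_k\|\zeta\|_2$, that is, $\|T_k\|^2\leq m_k$. The sum of $m_k^2$ over the double cosets is at most $1$, so the supremum is attained.

\smallskip
\noindent\textbf{Claim 2.} We have $c=1$.

\smallskip
Let $R$ be a transversal for $H\backslash H^\omega$. For $\xi\in\cM$, the vector $(T_k\xi)v_k$ is the projection of $w\xi$ onto $\ell^2(Hk)$. Together with \eqref{htlim}, this gives, for all $x,\xi\in\cM$,
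\begin{equation}\label{branch}
\sum_{k\in R}\|T_k\xi\|_2^2\leq\|\xi\|_2^2,\qquad\lim_{n\to\omega}\hgt(xw_n\xi)=\sup_{k\in R}\hgt(x\,T_k\xi).
\end{equation}
We prove the following statement by induction on $m\geq0$: for every finite $\mathcal F\subset\cM$ and every $\eps>0$, there is $x\in\sG$ with
\[
\hgt(x\xi)\leq c^m\|\xi\|_2+\eps\qquad\text{for all }\xi\in\mathcal F .
\]
For $m=0$, take $x=1$. Assume the statement for $m$, and let $\mathcal F$ and $\eps$ be given. By \eqref{branch}, only finitely many of the elements $T_k\xi$ with $k\in R$ and $\xi\in\mathcal F$ have $2$-norm larger than $\eps$. Choose $x\in\sG$ for this finite set. Then $\hgt(x\,T_k\xi)\leq c^{m+1}\|\xi\|_2+\eps$ for all $k\in R$ and $\xi\in\mathcal F$. By \eqref{branch}, some $xw_n$ satisfies the statement for $m+1$, with $2\eps$ in place of $\eps$.

Taking $\mathcal F=\{1\}$, we get $\kappa\leq c^m$ for all $m$. This proves the claim.

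\smallskip
By the two claims, some $T_k$ is compact and has norm $1$. So there are unit vectors $\xi,\zeta\in L^2(\cM)$ with $T_k\xi=\zeta$ and $T_k^*\zeta=\xi$. By Claim 1 they are contractions in $\cM$. Having $2$-norm $1$, they are unitaries. Since $E(w\xi v_k^*)=\zeta$ has $2$-norm $1$, we conclude that
\[
w=\zeta v_k\xi^* .
\]
By \eqref{wm}, the unitaries $v_{akb}=v_a\zeta^*w\xi v_b$ with $a,b\in H$ are orthonormal, so the elements $akb$ are distinct. The Fourier coefficients of $(x\zeta)v_k(\xi^*y)$ are therefore the products of those of $x\zeta$ and $\xi^*y$. By \eqref{htlim},
\begin{equation}\label{mult}
\lim_{n\to\omega}\hgt(xw_ny)=\hgt(x\zeta)\,\hgt(\xi^*y)\qquad\text{for all }x,y\in\cM .
\end{equation}

Put $\mu=\inf_{x\in\sG}\hgt(x\zeta)$. Taking $y=1$ in \eqref{mult} shows that $\mu\geq\kappa>0$. Taking $y=v\zeta$ with $v\in\sG$ shows that $\mu\leq\mu\,\hgt(\xi^*v\zeta)$. So the unitary $\xi^*v\zeta$ has height $1$, which means that it belongs to $\T H$. This holds for all $v\in\sG$, including $v=1$. Hence $\xi^*v\xi=(\xi^*v\zeta)(\xi^*\zeta)^{-1}\in\T H$.
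\end{proof}

\section{Intertwining results for the comultiplication}\label{sec:comult}

Let $G$ be as in Section \ref{sub:coind}, and assume that $\cM=\cL(G)=\cL(H)$. Let $\Delta:\cM\to\cM\bten\cM$ be the comultiplication of $H$, given by $\Delta(v_h)=v_h\otimes v_h$. For $S\subset G$ we write $\Delta(S)=\{\Delta(u_g):g\in S\}$. We put
\[
\bG=G\times G,\qquad\bA=A\times A,\qquad\bL=\Lambda\times\Lambda=\Gamma^4,\qquad\cN=\cM\bten\cM=\cL(\bG).
\]
Thus $\bG=\bA\rtimes\bL$. The group $\bL$ permutes the summands of $\bA=\bigoplus_{j\in J}A_j$, where $J=I\sqcup I$.

The goal of this section is the following version of \cite[Theorem 6.1]{CD-AD21}.

\begin{theorem}\label{locate}
\begin{enumerate}[\rm(1)]
\item The set $\Delta(A)$ is tight over $\bA$.
\item There is a unitary $W\in\cN$ with $W\Delta(\Lambda)W^*\subset\cL(\bL)$.
\end{enumerate}
\end{theorem}

We begin with some general properties of $\Delta$, cf.\ \cite[Proposition 7.2]{IPV10}.

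\begin{lemma}\label{delta}
The following statements hold, and so do their analogues with the two tensor factors exchanged.
\begin{enumerate}[\rm(1)]
\item $\Delta(\cM)'\cap\cN=\mathbb C1$.
\item If $g_n\to\infty$ in $G$, then $\Delta(u_{g_n})$ escapes $G\times1$.
\item If $G_0<G$ has infinite index, then $\Delta(\cM)\not\prec\cL(G\times G_0)$.
\item If $N\lhd G$ and $G/N$ is non-amenable, then $\Delta(\cM)$ is not amenable relative to $\cL(G\times N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $H$ is icc, its diagonal copy has trivial virtual centralizer in $H\times H$.

(2) For $g\in G$, dominated convergence gives
\[
\|P_{G\times\{g\}}\Delta(u_{g_n})\|_2^2=\sum_{h\in H}|\tau(u_{g_n}v_h^*)|^2\,|\tau(v_hu_g^*)|^2\to0 .
\]

(3) By Neumann's lemma, some sequence $u_{g_n}$ escapes $G_0$. By Theorem \ref{popa}, so does some sequence $v_{h_n}$. Then $v_{h_n}\otimes v_{h_n}$ escapes $G\times G_0$.

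(4) Suppose that $\cM\bten\langle\cM,e_{\cL(N)}\rangle$ has a $\Delta(\cM)$-central state extending $\tau$. Its restriction to $1\otimes\langle\cM,e_{\cL(N)}\rangle$ is invariant under every $\ad(v_h)$, so it is $\cM$-central. It therefore gives an invariant mean on $\ell^\infty(G/N)\subset\langle\cM,e_{\cL(N)}\rangle$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{locate}(1)}
Let $\mathbf N$ be the kernel of one of the four coordinate maps $\bG\to\Gamma$, and put $\cQ=\cL(\mathbf N)$. Then $\cN=\cQ\rtimes\Gamma$. By Lemma \ref{tight}(1), it suffices to show that $\Delta(A)$ is tight over $\mathbf N$.

For $S\subset I$, put $z_S=z_{\mathbf N}(\Delta(A_S))$. Each $z_S$ commutes with $\Delta(A)$. The projection $z_I$ commutes with $\Delta(G)$, so it is $0$ or $1$ by Lemma \ref{delta}(1). Assume that $z_I=0$.

If $S\cup S'=I$, then $\Delta(A)z_Sz_{S'}=(\Delta(A_S)z_S)(\Delta(A_{S'})z_{S'})$ is tight by Lemma \ref{tight}(2), and so $z_Sz_{S'}=0$. Let $F\subset I$ be finite, and choose $g_n\in\Lambda$ such that the sets $g_nF$ are pairwise disjoint. The projections
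\[
z_{I\setminus g_nF}=\Delta(u_{g_n})\,z_{I\setminus F}\,\Delta(u_{g_n})^*
\]
are then mutually orthogonal and have equal traces. Hence $z_{I\setminus F}=0$, that is, $\Delta(\cL(A_{I\setminus F}))\not\prec\cQ$.

By Theorem \ref{PV}(2), $\Delta(\cL(A_F))$ is amenable relative to $\cQ$. As $F$ is arbitrary, so is $\Delta(\cL(A))$. Since $z_I=0$, Theorem \ref{PV}(1) now shows that $\Delta(\cM)$ is amenable relative to $\cQ$. This contradicts Lemma \ref{delta}(4). \qed

\subsection{Proof of Theorem \ref{locate}(2)}
We use the malleable deformation of \cite{Io06}; compare \cite[Theorem 4.2]{IPV10}. Let $r_j$, $j\in J$, be new generators of infinite order, permuted by $\bL$, and put
\[
\widetilde\bG=\Big(\bigoplus_{j\in J}A_j*\langle r_j\rangle\Big)\rtimes\bL .
\]
For $t\in\mathbb R$, let $\alpha_t\in{\rm Aut}(\cL(\widetilde\bG))$ be the identity on $\cL(\bL)$ and conjugation by the principal power $u_{r_j}^t$ on the $j$-th tensor factor. Let $\beta$ be the automorphism which fixes $\bG$ and inverts every $r_j$. Then $\beta\alpha_t=\alpha_{-t}\beta$, and $\alpha_t\to{\rm id}$ pointwise in $\|\cdot\|_2$ as $t\to0$. Moreover, $\alpha_1$ is a group automorphism and $\bG\cap\alpha_1(\bG)=\bL$.

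For $j\in J$, put $\bG_j=\bA\rtimes{\rm Stab}_{\bL}(j)$.

\begin{lemma}\label{mixing}
Let $(L_1,L_2,X)$ be one of the triples
\[
{\rm(i)}\ (\bG,\bG,\widetilde\bG\setminus\bG),\qquad
{\rm(ii)}\ (\bG,\alpha_1(\bG),\widetilde\bG\setminus\bG\alpha_1(\bG)),\qquad
{\rm(iii)}\ (\bL,\bL,\bG\setminus\bL).
\]
Let $x_n\in\cL(L_1)$ escape every $\bG_j$, and let $y_n\in\cL(L_2)$ be bounded. Then $x_n\xi y_n\to0$ weakly for all $\xi\in\ell^2(X)$. In case {\rm(ii)}, if $x_n$ also escapes $\bL$, this holds for all $\xi\in\ell^2(\widetilde\bG)$.
\end{lemma}

\begin{proof}
For $d,d'\in\widetilde\bG$ and $Y=L_1\cap d'L_2d^{-1}$, the Cauchy--Schwarz inequality gives
\[
|\langle x_nu_dy_n,u_{d'}\rangle|\leq\|P_Yx_n\|_2\|y_n\|_2 .
\]
Write $d\in X$ as $(d_j)_{j\in J}\,s$ with $s\in\bL$. Let $F(d)$ be the set of those $j$ for which, in the three respective cases,
\[
d_j\notin A_j,\qquad d_j\notin A_jr_jA_jr_j^{-1},\qquad d_j\neq1 .
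\]
This set is finite and non-empty, and $F(ldl')=l\cdot F(d)$ for $l\in L_1$ and $l'\in L_2$. Fix $j\in F(d)$. Every $l\in Y$ maps $j$ into $F(d')$. So $Y$ is covered by finitely many cosets of $\bG_j$, and $\|P_Yx_n\|_2\to0$.

In case (ii), if $d\in\bG\alpha_1(\bG)$, then $Y$ is either empty or of the form $g'\bL g^{-1}$ with $g,g'\in\bG$. This gives the last assertion.
\end{proof}

\noindent\textbf{Claim 1.} For every $j\in J$ we have $\Delta(\cL(\Lambda))\not\prec\cL(\bG_j)$.

\smallskip
Otherwise $\Delta(\Lambda)p$ is tight over $\bG_j$ for some projection $p\neq0$. By Theorem \ref{locate}(1) and Lemma \ref{tight}(2), so is $\Delta(G)p=\Delta(A)\Delta(\Lambda)p$. Thus $\Delta(\cM)\prec\cL(\bG_j)$, contrary to Lemma \ref{delta}(3).

\smallskip
\noindent\textbf{Claim 2.} For every non-zero projection $p\in\Delta(\Lambda)'\cap\cN$ we have $\Delta(\cL(\Lambda))p\prec\cL(\bL)$.

\smallskip
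Assume not, and put $x_g=\Delta(u_g)p$ for $g\in\Lambda$. By Claim 1 and Theorem \ref{popa}, some sequence $x_{g_n}$ escapes $\bL$ and every $\bG_j$. By Lemma \ref{mixing}(i), an element of $p\cL(\widetilde\bG)p$ which commutes with all $x_g$ lies in $\cN$.

Consider the representation $\xi\mapsto x_g\xi\alpha_t(x_g)^*$ of $\Lambda$ on $p\,\ell^2(\widetilde\bG)\,\alpha_t(p)$. For small $t$, the vector $p\alpha_t(p)$ is almost invariant. By property (T) and polar decomposition, for some $t=2^{-m}$ there is a non-zero partial isometry $v\in p\cL(\widetilde\bG)\alpha_t(p)$ with
\begin{equation}\label{deform}
x_gv=v\,\alpha_t(x_g)\qquad\text{for all }g\in\Lambda .
\end{equation}
The projection $vv^*$ commutes with all $x_g$, so it lies in $\cN$ and is fixed by $\beta$. Therefore $\alpha_t(\beta(v)^*v)$ is a non-zero partial isometry in $p\cL(\widetilde\bG)\alpha_{2t}(p)$, and it satisfies \eqref{deform} with $2t$ in place of $t$. After $m$ such steps we reach $t=1$. But then $v=x_{g_n}v\,\alpha_1(x_{g_n})^*\to0$ weakly by Lemma \ref{mixing}(ii), a contradiction.

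\smallskip
\noindent\textbf{Claim 3.} If $V$ and $\psi$ implement the intertwining in Claim 2, then $V^*V\in M_n\otimes\cL(\bL)$.

\smallskip
Let $E$ be the conditional expectation onto $M_n\otimes\cL(\bL)$. Put $a=E(V^*V)$, $y=V^*V-a$ and $\psi_g=\psi(x_g)$. Both $a$ and $y$ commute with every $\psi_g$. By Claim 1, choose $g_m\in\Lambda$ such that $\Delta(u_{g_m})$ escapes every $\bG_j$. The entries of $\psi_{g_m}a=E(V^*\Delta(u_{g_m})V)$ then do the same. By Lemma \ref{mixing}(iii),
\[
ay=(\psi_{g_m}a)\,y\,\psi_{g_m}^*\to0\quad\text{weakly},
\]
so $ay=0$. The support of $a$ dominates $V^*V$, and hence $y=0$.

\smallskip
Note that $VV^*\leq p$ commutes with $\Delta(\Lambda)$, and that $V^*\Delta(u_g)V=V^*V\psi_g$ is a matrix over $\cL(\bL)$. By maximality, there is a family $(V_k)$ of such partial isometries with $\sum_kV_kV_k^*=1$. Since $\cL(\bL)$ is a II$_1$ factor, there are columns $U_k$ over $\cL(\bL)$ with $U_kU_k^*=V_k^*V_k$ and $\sum_kU_k^*U_k=1$. The unitary $W=\sum_kU_k^*V_k^*$ has the required property. \qed

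\section{Superrigidity for coinduced groups}\label{sec:super}

\subsection*{Step I: Recovering the acting group}
We keep the notation of Section \ref{sec:comult}. This step needs neither (a) nor (b).

\begin{theorem}\label{acting}
There are a unitary $w\in\cM$, a character $\eta$ of $\Lambda$ and an injective homomorphism $\delta:\Lambda\to H$ such that $u_g=\eta(g)\,wv_{\delta(g)}w^*$ for all $g\in\Lambda$.
\end{theorem}

\begin{proof}
By \eqref{icc} and Neumann's lemma, the group $\{u_g:g\in\Lambda\}$ satisfies condition (1) of Theorem \ref{C}. So it suffices to prove that
\begin{equation}\label{goal}
\inf_{g\in\Lambda}\hgt_H(u_g)>0 .
\end{equation}
Take $W$ from Theorem \ref{locate} and put $\pi(g)=W\Delta(u_g)W^*$ for $g\in G$. Then $\pi(\Lambda)\subset\cL(\bL)$, and $\pi(A)$ is tight over $\bA$.

\smallskip
\noindent\textbf{Claim 1.} There is a non-zero projection $p\in\pi(\Lambda)'\cap\cL(\bL)$ such that, for $i=1,2$, the set $\pi(\Gamma_i)p$ is tight over one of the four subgroups $\Gamma_k\times\Gamma_l$ of $\Lambda\times\Lambda$.

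\smallskip
We work inside $\cL(\bL)$. For $1\leq c\leq4$, let $N_c$ be the kernel of the $c$-th coordinate map $\bL\to\Gamma$, and put $z_i^c=z_{N_c}(\pi(\Gamma_i))$. By Lemma \ref{tight}(3), these projections lie in the center of $\pi(\Lambda)'\cap\cL(\bL)$.

Suppose that $q=(1-z_1^c)(1-z_2^c)\neq0$. Then neither of the commuting algebras $\pi(\Gamma_1)''q$ and $\pi(\Gamma_2)''q$ intertwines into $\cL(N_c)$. By Theorem \ref{PV}(2), the second one is amenable relative to $\cL(N_c)$. By property (T) it then does intertwine (Section \ref{sub:amen}), which is absurd. Thus $z_1^c+z_2^c\geq1$ for each $c$, and we can choose indices $i(c)$ with $p=\prod_cz^c_{i(c)}\neq0$.

By Lemma \ref{delta}(2), $\pi(\Gamma_i)p$ is tight over neither $\Lambda\times1$ nor $1\times\Lambda$. By Lemma \ref{tight}(1), this forces $i(1)\neq i(2)$ and $i(3)\neq i(4)$. Another application of Lemma \ref{tight}(1) proves the claim.

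\smallskip
For $x\in\cL(\bL)$ and $t>0$, let $x^{[t]}$ be the sum of those terms $\hat x(s)u_s$ with $|\hat x(s)|\geq t$.

\smallskip
\noindent\textbf{Claim 2.} For $i=1,2$, we have $\|x-x^{[t]}\|_2\to0$ as $t\to0$, uniformly in $x\in\pi(\Gamma_i)p$.

\smallskip
Take $g_n\in\Gamma_i$ and $t_n\to0$. Put $y_n=\pi(g_n)$, $x_n=py_n$, $x_n'=x_n^{[t_n]}$ and $x_n''=x_n-x_n'$. We must show that $\|x_n''\|_2\to0$. Let $X\subset\bG$ be the set of elements $cs$ with $s\in\bL$ and $c=(c_1,c_2)\in\bA$, where $c_1\neq1$ and $c_2\neq1$. The projection $P_X$ is $\cL(\bL)$-bimodular.

We first show that
\begin{equation}\label{small}
\|P_{\bA f}(x_n''\,u_d\,y_n^*)\|_2\to0\qquad\text{for all }d\in X,\ f\in\bL .
\end{equation}
Write $d=cs$ as above, and let $C$ be the centralizer of $c$ in $\bL$. For every unitary $y\in\cL(\bL)$ we have $P_{\bA}(x_n''u_cy)=\sum_{r\in\bL}\hat x_n''(r)\hat y(r^{-1})u_{rcr^{-1}}$. Applying the Cauchy--Schwarz inequality on each coset of $C$, we get
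\[
\|P_{\bA}(x_n''u_cy)\|_2\leq\sup_{r\in\bL}\|P_{rC}x_n''\|_2 .
\]
Let $L=\Gamma_k\times\Gamma_l$ be the normal subgroup given by Claim 1. The group $C\cap L$ is finite, because it preserves the finite non-empty supports of $c_1$ and $c_2$, while $\Gamma_k$ and $\Gamma_l$ act freely on $I$. For every finite $F_0\subset\bL$ and every $r\in\bL$,
\[
\|P_{rC}x_n''\|_2^2\leq|F_0|\,|C\cap L|\,t_n^2+\|x_n-P_{F_0L}x_n\|_2^2 .
\]
By tightness, the last term is small for large $F_0$, uniformly in $n$. Taking $y=u_sy_n^*u_f^*$, we obtain \eqref{small}.

Now fix $\eps>0$. Choose a finite $F\subset\bL$ such that every element of $\pi(A)\cup p\pi(A)$ is within $\eps$ of $\ell^2(\bA F)$. The set $\bA F\setminus X$ is covered by finitely many cosets of $G\times1$ and $1\times G$. Since $A$ is infinite, Lemma \ref{delta}(2) provides $a\in A$ with $\|\pi(a)-P_X\pi(a)\|_2\leq2\eps$. The element
\[
x_n\pi(a)y_n^*=p\,\pi(g_nag_n^{-1})
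\]
has $2$-norm $\|p\|_2$. It is within $2\eps$ of $\ell^2(X)$ and within $\eps$ of $\ell^2(\bA F)$. Choose a contraction $b\in\mathbb C[\bG]$ with $\|b-\pi(a)\|_2\leq\eps$. Then
\[
\|p\|_2-4\eps\leq\|P_{\bA F}P_X(x_nby_n^*)\|_2\leq\|x_n'\|_2+\|P_{\bA F}(x_n''\,P_X(b)\,y_n^*)\|_2 .
\]
The last term tends to $0$ by \eqref{small}. Hence $\liminf_n\|x_n'\|_2\geq\|p\|_2$. Since $\|x_n'\|_2^2+\|x_n''\|_2^2=\|p\|_2^2$, the claim follows.

\smallskip
If $\|x\|_2\leq1$, then $x^{[t]}$ has at most $t^{-2}$ terms and $\|x^{[t]}\|_\infty\leq t^{-1}$. For $g=g_1g_2$ with $g_i\in\Gamma_i$, write $\pi(g)p=(\pi(g_1)p)(\pi(g_2)p)$. Apply Claim 2 to the first factor, and then with a smaller error to the second. We find an integer $m$ such that every $\pi(g)p$, $g\in\Lambda$, is within $\|p\|_2/2$ of an element with at most $m$ terms. So, with $\kappa=\|p\|_2/(2\sqrt m)$, for each $g\in\Lambda$ there is $s\in\bL$ with
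\[
|\tau(W\Delta(u_g)W^*p\,u_s^*)|\geq\kappa .
\]
Choose contractions $Y,Z\in\mathbb C[\bG]$ with $\|Y-W\|_2\leq\kappa/4$ and $\|Z-W^*p\|_2\leq\kappa/4$. Then $|\tau(\Delta(u_g)Zu_s^*Y)|\geq\kappa/2$. On the other hand, for $x,y\in\cM$,
\[
|\tau(\Delta(u_g)(x\otimes y))|=\Big|\sum_{h\in H}\tau(u_gv_h^*)\,\tau(v_hx)\,\tau(v_hy)\Big|\leq\hgt_H(u_g)\,\|x\|_2\|y\|_2 .
\]
Expanding $Zu_s^*Y$ in the basis $\bG$ gives $\kappa/2\leq\hgt_H(u_g)\,\|\hat Z\|_{\ell^1}\|\hat Y\|_{\ell^1}$. This proves \eqref{goal}.
\end{proof}

\subsection*{Step II: Recovering the base}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{acting}, after composing $\Theta$ with an inner automorphism we may assume that $\cM=\cL(G)=\cL(H)$ and
\[
u_g=\eta(g)v_{\delta(g)}\qquad\text{for all }g\in\Lambda .
\]
Let $\Delta$ be the comultiplication for this identification. Then $\Delta(u_g)\in\T(u_g\otimes u_g)$ for $g\in\Lambda$. It suffices to find a subgroup $\Sigma_0<H$ with
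\begin{equation}\label{base}
\cL(A_0)=\cL(\Sigma_0).
\end{equation}
Indeed, the groups $\Sigma_{g\cdot0}=\delta(g)\Sigma_0\delta(g)^{-1}$ are then well defined, and $\cL(\Sigma_i)=\cL(A_i)$ for all $i\in I$. These algebras commute and are independent, so the $\Sigma_i$ generate their direct sum $\Sigma$, and $\cL(\Sigma)=\cL(A)$. The group $\delta(\Lambda)$ normalizes $\Sigma$ and meets it trivially. Together they generate $\cM$, so $H=\Sigma\rtimes\delta(\Lambda)$ is coinduced. The identification \eqref{base} is the required $\theta$. Transporting the section $I\to\Lambda$ by $\delta$, the identification $\cL(A)=\cL(\Sigma)$ becomes $\theta^{\otimes I}$.

\smallskip
\emph{Case {\rm(a)}.} By \eqref{icc} we have $vC_G(\Lambda_0)=A_0$. Applying \eqref{vc} in $G$ and in $H$ gives $\cL(A_0)=\cL(vC_H(\delta(\Lambda_0)))$, which is \eqref{base}.

\smallskip
\emph{Case {\rm(b)}.} We use the following observation, obtained by applying $\tau(\,\cdot\,v_h^*)\otimes{\rm id}$. If $\cP\subset\cM$ is a von Neumann subalgebra and $\Delta(x)\in\cM\bten\cP$, then $v_h\in\cP$ whenever $\tau(xv_h^*)\neq0$.

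\smallskip
\noindent\textbf{Claim 1.} There is a subgroup $\Sigma<H$ with $\cL(A)=\cL(\Sigma)$.

\smallskip
Let $a\in A$ and $1\neq s\in\bL$. For $g\in\Lambda$, put $s_g=(g,g)s(g,g)^{-1}$. Then
\[
\|P_{\bA s}\Delta(u_a)\|_2=\|P_{\bA s_g}\Delta(u_{gag^{-1}})\|_2 .
\]
Since $\Lambda$ is icc, $s_g$ takes infinitely many values. By Theorem \ref{locate}(1), the right side can be made arbitrarily small, so the left side is $0$. Thus $\Delta(\cL(A))\subset\cL(A)\bten\cL(A)$, and the observation proves the claim.

\smallskip
For $i=g\cdot0\in I$, put $K_i=gK_0g^{-1}$ and $S_i=\{h\in H:v_h\in\cL(A_i)\}$. The $S_i$ are pairwise commuting subgroups of $\Sigma$. The next claim is proved as in \cite{CU18,CD-AD21}.

\smallskip
\noindent\textbf{Claim 2.} We have $\cL(K_i)\subset\cL(S_i)$ for all $i\in I$.

\smallskip
By conjugation, we may assume that $i=0$. For finite $F\subset I$, the function $k\mapsto\|P_{A\times A_F}\Delta(u_k)\|_2^2$ is positive definite on $K_0$. As $F$ increases to $I$, these functions tend to $1$ pointwise, and hence uniformly by property (T). So, given $\eps>0$, there is a finite $F$ such that every element of $\Delta(K_0)$ is within $\eps$ of $\ell^2(A\times A_F)$.

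For $g\in\Lambda_0$, the unitary $u_g\otimes u_g$ normalizes $\Delta(K_0)$, so the same estimate holds for $gF$. Choosing $g$ with $gF\cap F\subset\{0\}$, we see that every element of $\Delta(K_0)$ is within $2\eps$ of $\ell^2(A\times A_0)$. Hence $\Delta(K_0)\subset\cM\bten\cL(A_0)$, and the observation proves the claim.

\smallskip
\noindent\textbf{Claim 3.} We have $\bigcap_{i\in I}vC_\Sigma(S_i)=1$.

\smallskip
Let $h$ belong to this intersection. Choose a finite $F\subset I$ such that $v_h$ is within $1/2$ of $\cL(A_F)$ in $\|\cdot\|_2$. For $i\notin F$ and $s\in S_i$ we get $\|v_{hs}-v_{sh}\|_2\leq1<\sqrt2$, so $hs=sh$. The centralizer of $h$ thus contains all but finitely many of the $S_i$, and a finite index subgroup of each of the others.

It follows that the conjugation orbit $\mathcal O$ of $h$ under the group generated by the $S_i$ is finite. By Claim 2, the element $\sum_{k\in\mathcal O}v_k\in\cL(A)$ commutes with $\bigoplus_iK_i$. This group has trivial virtual centralizer in $A$, so the sum is a scalar. Hence $h=1$.

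\smallskip
Let $\mathcal D_i\subset\ell^2(A_i)$ be the closed span of the finite dimensional $\ad(S_i)$-invariant subspaces of $\ell^2(A_i)$. For $j\neq i$, the group $S_j$ fixes $\mathcal D_i$ pointwise. By \eqref{vc} and Claim 3, $\mathcal D_i=\mathbb C1$. Now $\ell^2(\Sigma)=\ell^2(A_i)\otimes\ell^2(A_{I\setminus\{i\}})$, and $S_i$ acts on the first factor only. So \eqref{vc} gives $\ell^2(vC_\Sigma(S_i))=\ell^2(A_{I\setminus\{i\}})$. Intersecting over $i\neq0$, we obtain \eqref{base} with $\Sigma_0=\bigcap_{i\neq0}vC_\Sigma(S_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{B}(a). By equivariance of $\theta$, the group $\delta(\Lambda_0)$ centralizes $\Sigma_0$, so $H=\Sigma_0\wr_I\delta(\Lambda)$. Since $A_0$ is abstractly $W^*$-superrigid, there is an isomorphism $\delta_0:A_0\to\Sigma_0$. Extend $\delta$ to $G$ by using $\delta_0$ on each summand, and extend $\eta$ by $1$ on $A$. With $\phi=\theta\circ\Psi_{1,\delta_0}^{-1}$, we get $\Theta=\ad(w)\circ\Phi_\phi\circ\Psi_{\eta,\delta}$.

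It remains to decide when $G$ is $W^*$-superrigid. If $|A_0|\leq3$, then every permutation of the dual group of $A_0$ is affine. So every $\phi$, and with it $\Phi_\phi$, comes from a character and a group automorphism. Thus $G$ is $W^*$-superrigid.

Conversely, assume that $G$ is $W^*$-superrigid, and let $\phi\in{\rm Aut}(\cL(A_0))$ preserve the trace. Write $\Phi_\phi=\ad(w)\circ\Psi_{\eta,\delta}$. Then $u_gwu_{\delta(g)}^*=\eta(g)w$ for $g\in\Lambda$. So every $x\in G$ with $\hat w(x)\neq0$ has a finite orbit under the action $x\mapsto gx\delta(g)^{-1}$ of $\Lambda$. Two such elements $x,y$ satisfy $xy^{-1}\in vC_G(\Lambda)=1$. Hence $w\in\T G$, and therefore $\phi$ preserves $\T A_0$.

Apply this to $\phi=\ad(e^{itb})$ with $b=b^*\in\cL(A_0)$. For $a\in A_0$, the continuous path $e^{itb}u_ae^{-itb}$ stays in $\T u_a$. Differentiating at $t=0$ shows that $b-u_abu_a^*$ is a scalar, and its trace is $0$. Hence $A_0$ is abelian.

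The von Neumann algebra of a countable abelian group depends only on its cardinality. By abstract $W^*$-superrigidity, $n=|A_0|$ is therefore finite and different from $4$. Since every $\phi$ preserves $\T A_0$, every permutation of the dual group is affine. If $n\geq3$, the $n-2$ fixed points of a transposition then form a coset of a subgroup, so $n-2$ divides $n$. We conclude that $n\leq3$.
\end{proof}

\end{document}
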